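# A short proof of the Mohammadkarimi–Phillips theorem on tracial Rokhlin actions of compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadkarimi and Phillips constructed three classes of compact group actions that have the (restricted) tracial Rokhlin property with comparison but infinite Rokhlin dimension with commuting towers. We obtain such actions on UHF, AT and Kirchberg algebras from one elementary criterion applied to tensor products. The proof uses no traces and no comparison theorem, and it never computes a fixed point algebra. We also give short proofs of their theorem on infinite tensor products, with two hypotheses removed, and of their nonexistence theorem.

## 1. Statement and previous work

Throughout, $G$ is a second countable compact group, actions are continuous, and tensor products are minimal. We write $A^G$ for the fixed point algebra and $\precsim_D$ for Cuntz subequivalence in $D$. The translation action on $C(G)$ is $\mathrm{Lt}_gf(h)=f(g^{-1}h)$. A Kirchberg algebra is a separable nuclear purely infinite simple C\*-algebra.

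Let $\alpha$ be an action of $G$ on an infinite dimensional simple unital C\*-algebra $A$. It has the *tracial Rokhlin property with comparison* (TRPC) [MP, Definition 2.2] if the following holds. For all finite sets $F\subset A$ and $S\subset C(G)$, all $\varepsilon>0$, all $x\in A_+$ of norm one and all nonzero $y\in A^G_+$, there are a projection $p\in A^G$ and a unital completely positive map $\varphi\colon C(G)\to pAp$ such that:

- **(R1)** For $f,f'\in S$ and $a\in F$, each of $\|\varphi(ff')-\varphi(f)\varphi(f')\|$, $\|[\varphi(f),a]\|$ and $\sup_g\|\varphi(\mathrm{Lt}_gf)-\alpha_g(\varphi(f))\|$ is less than $\varepsilon$.
- **(R2)** $1-p\precsim_A x$.
- **(R3)** $1-p\precsim_{A^G}y$.
- **(R4)** $1-p\precsim_{A^G}p$.
- **(R5)** $\|pxp\|>1-\varepsilon$.

The *restricted* TRPC omits (R5). The *naive* tracial Rokhlin property consists of (R1), (R2) and (R5). The *strong modified* tracial Rokhlin property adds the following condition to the naive one:

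- **(R6)** There is $s\in A^G$ with $s^*s=1-p$, $ss^*\le p$ and $\|[s,a]\|<\varepsilon$ for $a\in F$.

We write $\dim^c_{\mathrm{Rok}}$ for Rokhlin dimension with commuting towers; its definition is recalled in Section 4.

**Theorem.**

**(a)** There is an action of $\prod_{\mathbb N}\mathbb Z/2$ on the UHF algebra $M_{3^\infty}$ with $\dim^c_{\mathrm{Rok}}=\infty$.

**(b)** There are pairwise nonconjugate circle actions $\alpha^N$, $N\ge2$, on simple unital AT algebras, with $\dim^c_{\mathrm{Rok}}=\infty$. The actions $\alpha^N\otimes\mathrm{id}_{\mathcal O_\infty}$ are also pairwise nonconjugate and have $\dim^c_{\mathrm{Rok}}=\infty$.

**(c)** There is a circle action $\gamma$ on $\mathcal O_\infty$ with $\dim^c_{\mathrm{Rok}}=\infty$. For every unital Kirchberg algebra $B$, the action $\mathrm{id}_B\otimes\gamma$ on $B\otimes\mathcal O_\infty\cong B$ is conjugate to no $\alpha^N\otimes\mathrm{id}_{\mathcal O_\infty}$. It has $\dim^c_{\mathrm{Rok}}=\infty$ if $K_*(B)\neq0$.

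*All actions in (a)–(c) satisfy (R1)–(R6) simultaneously. In particular, they have the TRPC and the strong modified tracial Rokhlin property.*

**(d)** For $k\ge1$, let a finite group $G_k$ act with the tracial Rokhlin property on an infinite dimensional simple unital C\*-algebra $D_k$. Then the action of $\prod_kG_k$ on $\bigotimes_kD_k$ has the TRPC.

**(e)** Suppose $G$ has a character $\chi\colon G\to\mathbb T$ with infinite range, as every one dimensional compact abelian Lie group does. Then no direct limit of actions of $G$ on finite dimensional C\*-algebras has the naive tracial Rokhlin property.

### Previous work

Apart from the improvements listed below, this theorem is due to Mohammadkarimi and Phillips [MP, Sections 4–7]. Theirs is the only proof I know, and it is the source cited for these examples in [ABMPS]. Fang and Tian [FT] give a related example for a weak version of the property.

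The proof in [MP] treats each class separately.

- For (a) and (b), it computes the fixed point algebras, estimates traces and applies strict comparison. Part (b) uses a direct system with two summands, whose connecting maps are analyzed on spectra and on equivariant K-theory.
- For (c), it uses a second such system and Katsura's theorem on quasi-free actions. It proves that the limit and its fixed point algebra are purely infinite, and then applies classification. Nonconjugacy uses an Atiyah–Segal type completion theorem.
- For (d), it uses the radius of comparison of fixed point algebras.
- For (e), it uses equivariant semiprojectivity.

### What is new

The main new step is Proposition 1, which gives (R1)–(R6) for all of (a)–(c) at once. It allows us to replace the direct systems of [MP] by tensor products. We do not claim that our actions are conjugate to theirs.

The simpler proof also gives more.

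- In (b), [MP] obtains (R6) only for $F\subset A^G$.
- In (c), for general $B$, [MP] obtains only the restricted TRPC. It proves $\dim^c_{\mathrm{Rok}}=\infty$ under the additional assumption that $K_0(B)$ is torsion free.
- In (d), [MP] assumes stable finiteness and strict comparison, and obtains only the restricted TRPC.
- Lemma 5 shows that the restricted TRPC equals the TRPC. This answers [MP, Problem 8.2].

No result of [MP] is used. Borrowed ideas are credited where they occur.

### Standard facts

Minimal tensor products of simple C\*-algebras are simple. We also use the following.

- **(F1)** If $a,b\ge0$ and $\|a-b\|<\delta$, then $(b-\delta)_+\precsim a$. Hence, if $A=\overline{\bigcup A_n}$ is an increasing union, every nonzero positive element of $A$ Cuntz dominates a nonzero positive element of some $A_n$. If the $A_n$ are invariant, this also applies to $A^G=\overline{\bigcup A_n^G}$.
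- **(F2)** If $x$ is a nonzero positive element of a simple unital C\*-algebra, then $1$ is a finite sum $\sum a_i^*xa_i$.
- **(F3)** $\mathcal O_\infty^{\otimes\infty}\cong\mathcal O_\infty$, and $B\otimes\mathcal O_\infty\cong B$ for Kirchberg algebras $B$ [R, Section 7.2]. This serves only to identify the algebras in (c).

## 2. The criterion

**Proposition 1.** Let $\alpha$ be an action of $G$ on an infinite dimensional simple unital C\*-algebra $A$. Let $1\in A_0\subset A_1\subset\cdots$ be invariant C\*-subalgebras with dense union. Let $K_1\supset K_2\supset\cdots$ be closed normal subgroups with trivial intersection such that $K_n$ acts trivially on $A_n$. Suppose that for each $n\ge1$ there are:

1. an equivariant $*$-homomorphism $\varphi_n\colon C(G/K_n)\to A_n\cap A_{n-1}'$, for which we put $p_n=\varphi_n(1)$;
2. elements $v_{n,1},\dots,v_{n,n}\in A_n^G\cap A_{n-1}'$ with
$$p_nv_{n,i}=v_{n,i},\qquad v_{n,i}^*v_{n,j}=\delta_{ij}(1-p_n).$$

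Then (R1)–(R6) can be satisfied simultaneously.

*Proof.* We show that $p=p_n$ works for all large $n$.

*(R1).* Let $E_n\colon C(G)\to C(G/K_n)$ be averaging over $K_n$. It is equivariant, unital and completely positive, and $E_nf\to f$ by uniform continuity. Thus $\varphi=\varphi_n\circ E_n$ is equivariant and asymptotically multiplicative. Its range commutes with $A_{n-1}$, so it is asymptotically central.

*(R4), (R5), (R6).* The element $s=v_{n,1}$ gives (R4) and (R6). For $a\in A_{n-1}$ we have $(1-p_n)a=s^*(p_na)s$. Therefore
$$\|a\|=\max\bigl(\|p_na\|,\|(1-p_n)a\|\bigr)=\|p_nap_n\|.$$
By density, $\|p_nxp_n\|\to1$.

*(R2), (R3).* By (F1) we may assume that $x\in A_m$ and $y\in A_m^G$ for some $m$. After increasing $m$, we have finite sums
$$\sum_i a_i^*xa_i=1=\sum_i b_i^*yb_i,\qquad a_i,b_i\in A_m .$$
Indeed, approximate the coefficients given by (F2), and multiply them on the right by the inverse square root of the resulting sum.

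We first make the coefficients $b_i$ invariant, using the usual averaging device for Rokhlin actions (see [G2]). Put $k=m+1$. The formula $f\otimes a\mapsto\varphi_k(f)a$ defines an equivariant $*$-homomorphism $C(G/K_k,A_m)\to A_k$, where the domain has the diagonal action. For $a\in A_m$, let $\theta(a)$ be the image of the invariant function $gK_k\mapsto\alpha_g(a)$. Then $\theta\colon A_m\to A_k^G$ is a $*$-homomorphism with $\theta(1)=p_k$ and $\theta(y)=p_ky$. Hence
$$p_k=\sum_i\theta(b_i)^*\,y\,\theta(b_i).$$
Since $1=p_k+v_{k,1}^*p_kv_{k,1}$, we obtain $1=\sum_{i=1}^rc_i^*yc_i$ with $c_i\in A_k^G$.

Now let $n>\max(k,r)$ and put $c=\sum_{i=1}^r c_iv_{n,i}\in A^G$. The $v_{n,i}$ commute with $A_k$, so
$$c^*yc=\sum_{i,j}c_i^*yc_j\,v_{n,i}^*v_{n,j}=1-p_n .$$
This is (R3). The same computation with $\sum_i a_iv_{n,i}$ gives (R2). ∎

If $B$ is simple and unital with the trivial action, then $B\otimes A$ also satisfies the hypotheses, with the subalgebras $B\otimes A_n$. So we only need to check them for three basic examples.

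## 3. The three actions

For circle actions we take $K_n=\{1\}$. An element $a$ has *degree* $j$ if $\alpha_\zeta(a)=\zeta^ja$ for all $\zeta\in\mathbb T$. To get hypothesis (1), it suffices to find $u\in A_n\cap A_{n-1}'$ of degree one such that $u^*u=uu^*$ is a projection $p_n$. We then put $\varphi_n(f)=f(u^*)$, computed in $p_nAp_n$.

In the first two examples, hypothesis (2) comes from the following observation.

> **(∗)** Let $V=W\oplus\mathbb C$ be a unitary representation, with $\mathbb C$ trivial, and let $p$ be the projection onto $W$. Suppose $W$ contains orthonormal invariant vectors $\xi_1,\dots,\xi_n$. Then the operators $v_i(\eta,t)=(t\xi_i,0)$ are invariant and satisfy $pv_i=v_i$ and $v_i^*v_j=\delta_{ij}(1-p)$.

Adding one trivial summand in this way is a device from Phillips's finite group examples; compare [MP, Example 4.9].

### (a) The UHF algebra

Let $G=\prod_{m\ge1}\mathbb Z/2$ and $K_n=\prod_{m>n}\mathbb Z/2$. The number $k_n=(3^{2^n}-1)/2^n$ is an integer by Euler's theorem, and $k_n\ge n$. Put
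$$V_n=\bigl(\ell^2(G/K_n)\otimes\mathbb C^{k_n}\bigr)\oplus\mathbb C,\qquad A_n=\bigotimes_{m=1}^n\operatorname{End}(V_m),$$
where $G$ acts by translation on $\ell^2(G/K_n)$. Since $\dim V_n=3^{2^n}$, the limit $A$ is $M_{3^\infty}$.

Let $\varphi_n$ be the action of $C(G/K_n)$ by multiplication on the first summand of $V_n$. This gives (1). Applying (∗) to constant functions gives (2).

### (b) The AT algebras

Fix $N\ge2$ and an element $\lambda\in\mathbb T$ of infinite order. Let $C$ be the limit of the algebras $C_n=C(\mathbb T,M_{2^n})$ under the maps
$$f\longmapsto\bigl(z\mapsto\operatorname{diag}(f(z),f(\lambda z))\bigr).$$
This familiar algebra is simple. Indeed, the image in $C_{n+m}$ of a nonzero $f\in C_n$ has $f(\lambda^jz)$, $0\le j\le m$, among its diagonal blocks. For large $m$ this image vanishes nowhere, so it generates $C_{n+m}$ as an ideal.

Let $\zeta\in\mathbb T$ act on each $C_n$ by $f(z)\mapsto f(\zeta^Nz)$. The connecting maps are equivariant. The function $w_n(z)=z\cdot1$ is a central unitary of $C_n$ of degree $N$.

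Let $\zeta$ act on $V_n=(\mathbb C^N\otimes\mathbb C^n)\oplus\mathbb C$ by $\bigl(\operatorname{diag}(1,\zeta,\dots,\zeta^{N-1})\otimes1\bigr)\oplus1$. Put
$$A=C\otimes\bigotimes_{m=1}^\infty\operatorname{End}(V_m),\qquad A_n=C_n\otimes\bigotimes_{m=1}^n\operatorname{End}(V_m).$$
Then $A$ is a simple unital AT algebra. Let $\alpha^N$ be the diagonal action on $A$.

Let $e_{ij}\in\operatorname{End}(V_n)$, $0\le i,j<N$, be the matrix units of $M_N\otimes1$ on the first summand. The element $e_{ij}$ has degree $i-j$. Hence
$$u=w_n\otimes e_{0,N-1}+\sum_{j=0}^{N-2}1\otimes e_{j+1,j}\ \in\ C_n\otimes\operatorname{End}(V_n)$$
has degree one. It commutes with $A_{n-1}$, and $u^*u=uu^*=\sum_j1\otimes e_{jj}$. This gives (1). The first summand of $V_n$ contains $n$ orthonormal invariant vectors, so (∗) gives (2).

### (c) The Cuntz algebra

Name the generating isometries of $\mathcal O_\infty$ as $r,s_+,s_-,t_1,t_2,\dots$. Give $s_\pm$ degree $\pm1$ and the others degree zero. Let $\gamma$ be the diagonal action on $A=\mathcal O_\infty^{\otimes\infty}\cong\mathcal O_\infty$, and let $A_n=\mathcal O_\infty^{\otimes n}$.

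In the $n$th tensor factor, put
$$p=1-rr^*,\qquad a_\pm=s_\pm p,\qquad b_\pm=p-s_\pm s_\pm^*+s_\pm rs_\pm^* .$$
These formulas are adapted from the proof of [MP, Lemma 6.1]. For either sign we have $a^*a=b^*b=p$ and
$$aa^*=ss^*-srr^*s^*,\qquad bb^*=p-ss^*+srr^*s^* .$$
Thus $aa^*+bb^*=p$, and consequently $a^*b=0$. Therefore
$$u=a_+b_-^*+b_+a_-^*$$
satisfies $u^*u=uu^*=p$. It has degree one, which gives (1). The elements $v_{n,i}=t_i(1-p)$ give (2).

By Proposition 1, all actions in (a)–(c) satisfy (R1)–(R6).

## 4. Rokhlin dimension and nonconjugacy

We use only basic properties of equivariant K-theory [P1]. The group $K_0^G(A)$ is generated by the classes of invariant projections in $\operatorname{End}(W)\otimes A$, where $W$ runs over the finite dimensional representations of $G$. The functor $K_*^G$ takes values in modules over the representation ring $R(G)$ and commutes with direct limits.

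We have $R(\mathbb T)=\mathbb Z[\sigma^{\pm1}]$, where $\sigma$ is the identity character. For the trivial action on $B$, we have $K_*^{\mathbb T}(B)=K_*(B)\otimes\mathbb Z[\sigma^{\pm1}]$. The ideal
$$J(A)=\{\rho\in R(G):\rho\cdot[1_A]=0\}$$
is a conjugacy invariant.

Let $A_{\infty,\alpha}\subset\ell^\infty(A)/c_0(A)$ be the image of the sequences on which $G$ acts continuously. By definition [G1], $\dim^c_{\mathrm{Rok}}(\alpha)\le d$ means that there are equivariant completely positive contractive order zero maps
$$\psi_0,\dots,\psi_d\colon C(G)\to A_{\infty,\alpha}\cap A'$$
with commuting ranges and $\sum_j\psi_j(1)=1$. Order zero maps satisfy $\psi(f)\psi(f')=\psi(1)\psi(ff')$ [WZ].

For Lie groups, the next lemma is a form of the obstruction of Hirshberg–Phillips [HP] and Gardella [G1], which [MP] quotes. The classical Koszul complex gives a direct proof.

**Lemma 2.** If $\dim^c_{\mathrm{Rok}}(\alpha)\le d$ and $\chi\colon G\to\mathbb T$ is a character, then $(1-\chi)^{d+1}K_*^G(A)=0$.

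*Proof.* The elements $z_j=\psi_j(\bar\chi)$ satisfy $\alpha_g(z_j)=\chi(g)z_j$ and $z_j^*z_j=z_jz_j^*=\psi_j(1)^2$. They generate a commutative C\*-algebra, and $\sum_j z_j^*z_j\ge1/(d+1)$.

Let $G$ act on the exterior algebra $\Lambda$ of $\mathbb C^{d+1}$ by $\chi^k$ in degree $k$. Let $c_j$ be exterior multiplication by the $j$th basis vector. Then
$$T=\sum_j(c_j\otimes z_j^*+c_j^*\otimes z_j)$$
is invariant and selfadjoint. The anticommutation relations give $T^2=1\otimes\sum_j z_j^*z_j$. So $T|T|^{-1}$ is an invariant unitary. It commutes with $A$ and interchanges the projections $P_{\mathrm{ev}}$ and $P_{\mathrm{odd}}$ onto the even and odd parts of $\Lambda$.

By lifting and averaging over $G$, represent this unitary by a sequence of invariant elements $U_k\in\operatorname{End}(\Lambda)\otimes A$. Let $e\in\operatorname{End}(W)\otimes A$ be an invariant projection. For large $k$, the element $U_k$ is almost unitary and almost conjugates $P_{\mathrm{ev}}\otimes e$ to $P_{\mathrm{odd}}\otimes e$. These projections are therefore equivalent in the fixed point algebra, and
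$$0=[P_{\mathrm{ev}}\otimes e]-[P_{\mathrm{odd}}\otimes e]=(1-\chi)^{d+1}[e].$$

The same $U_k$ work for $A\otimes C(\mathbb T)$, with the trivial action on $C(\mathbb T)$. The module $K_0^G(A\otimes C(\mathbb T))$ contains $K_1^G(A)$. ∎

**Lemma 3.** Let $A=\overline{\bigcup A_n}$ be an increasing union of invariant subalgebras containing $1_A$, and let $H\subset G$ be a closed subgroup. Suppose each $A_n$ has a unital $H$-equivariant $*$-homomorphism to $\operatorname{End}(W_n)$, where $W_n$ is a finite dimensional representation of $H$ whose character vanishes nowhere. Then every $\rho\in J(A)$, viewed as a virtual character, vanishes on $H$.

*Proof.* We have $\rho[1]=0$ in $K_0^G(A_n)$ for some $n$. An invariant projection in $\operatorname{End}(W)\otimes A_n$ determines an $H$-subrepresentation of $W\otimes W_n$. This defines a homomorphism $K_0^G(A_n)\to R(H)$ which sends $\rho[1]$ to $\rho|_H\cdot[W_n]$. Taking characters gives the result. ∎

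The next lemma is the easy half of the Fock space argument of Cuntz and Pimsner [Pi].

**Lemma 4.** Let $\mathbb T$ act on $\mathcal O_\infty$ so that each generator has a degree, possibly zero. For every circle action on a separable unital C\*-algebra $E$, the inclusion $E\to E\otimes\mathcal O_\infty$ is injective on $K_*^{\mathbb T}$.

*Proof.* Let $\pi_0$ be the Fock representation of $\mathcal O_\infty$ on the $\ell^2$ space of finite words in the generators. Let $P$ be the rank one projection onto the empty word, which is an invariant vector. On generators $s$, the formula $\pi_1(s)=\pi_0(s)(1-P)$ defines a second representation.

Both representations are equivariant, they agree modulo compact operators, and $\pi_0(1)-\pi_1(1)=P$. So the pair defines a class in $KK^{\mathbb T}(\mathcal O_\infty,\mathbb C)$ which is a left inverse of the unital map $\mathbb C\to\mathcal O_\infty$. Now tensor with $E$. ∎

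**End of the proof of (a).** The character of each $V_n$ is at least $1$ everywhere. Lemma 3 with $H=G$ gives $J(A)=0$. If $\chi$ is a nontrivial character, no power of $1-\chi$ is zero. So Lemma 2 gives $\dim^c_{\mathrm{Rok}}=\infty$.

**End of the proof of (b).** Let $H$ be the group of $N$th roots of unity. It acts trivially on $C_n$, and the character of each $V_m$ is at least $1$ on $H$. Lemma 3 therefore applies to the point evaluations
$$A_n\to\operatorname{End}(\mathbb C^{2^n}\otimes V_1\otimes\dots\otimes V_n).$$
It gives $J(A)\subset(\sigma^N-1)$. Conversely, the unitary $w_0$ has degree $N$, so $\sigma^N[1]=[1]$. Together with Lemma 4, this yields
$$J(A)=J(A\otimes\mathcal O_\infty)=(\sigma^N-1).$$
These ideals are distinct for distinct $N$, which proves nonconjugacy. Since $N\ge2$, they contain no power of $1-\sigma$. So Lemma 2 gives $\dim^c_{\mathrm{Rok}}=\infty$.

**End of the proof of (c).** Let $B$ be $\mathbb C$ or a unital Kirchberg algebra. By Lemma 4 and continuity, $K_*(B)\otimes\mathbb Z[\sigma^{\pm1}]$ embeds in $K_*^{\mathbb T}(B\otimes A)$, and the embedding preserves the class of the unit. Multiplication by $1-\sigma$ is injective on this submodule. If $K_*(B)\ne0$, Lemma 2 therefore gives $\dim^c_{\mathrm{Rok}}=\infty$.

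Moreover, $J(B\otimes A)=m\mathbb Z[\sigma^{\pm1}]$, where $m\mathbb Z$ is the annihilator of $[1_B]\in K_0(B)$. This ideal is never $(\sigma^N-1)$, which proves nonconjugacy. ∎

## 5. General infinite tensor products

We first show that (R4) and (R5) follow from the other conditions.

**Lemma 5.** Let $A$ be simple, unital and infinite dimensional.

1. If $(p_\lambda)$ is an asymptotically central net of nonzero projections, then $\|p_\lambda ap_\lambda\|\to\|a\|$ for all $a\in A$.
2. If an action of $G$ on $A$ can always satisfy (R1)–(R3) with $p\ne0$, then it has the TRPC.

Since (R4) forces $p\neq0$, part (2) shows that the restricted TRPC implies the TRPC.

*Proof.* (1) Along any subnet, $a\mapsto\limsup\|p_\lambda ap_\lambda\|$ is a nonzero C\*-seminorm. By simplicity it is the norm.

(2) We may assume that $S$ contains $1$ and lies in the unit ball. Using (1), choose $(p,\varphi)$ with $p\neq0$ satisfying (R2), (R3) and (R5), and satisfying (R1) with $\varepsilon/2$.

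Apply the hypothesis again, now with $y=p$. We get a net of pairs $(q_\lambda,\psi_\lambda)$ with $1-q_\lambda\precsim_{A^G}p$, whose errors in (R1) tend to zero for all $f,f'\in C(G)$ and $a\in A$. In particular $[q_\lambda,p]\to0$. By functional calculus on $pq_\lambda p+(1-p)q_\lambda(1-p)$, the projection $q_\lambda$ is asymptotically close to an invariant projection that commutes with $p$. After conjugating by invariant unitaries tending to $1$, we may therefore assume that $q_\lambda$ commutes with $p$. Put
$$p'=p+(1-p)q_\lambda,\qquad\varphi'(f)=\varphi(f)+(1-p)\psi_\lambda(f)(1-p).$$

Then $\varphi'\colon C(G)\to p'Ap'$ is unital and completely positive. Its second summand is orthogonal to the first, and is asymptotically multiplicative and equivariant. For $f\in S$ and $a\in F$, the commutator of this summand with $a$ has norm at most $\|[p,a]\|+o(1)$. So $\varphi'$ satisfies (R1) for large $\lambda$.

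Conditions (R2), (R3) and (R5) persist because $p'\ge p$. Finally,
$$1-p'\le1-q_\lambda\precsim_{A^G}p\le p',$$
which is (R4). ∎

Write $\langle a\rangle$ for the Cuntz class of $a$. We need two more standard facts.

- **Halving** [P3, Lemma 2.4]. Let $D$ be simple, unital and infinite dimensional, let $a\in D_+$ be nonzero, and let $m\ge1$. Then $m\langle c\rangle\le\langle a\rangle$ for some nonzero $c\in D_+$.
- **Kirchberg's slice lemma** [R, Lemma 4.1.9]. Every nonzero positive element of $D\otimes D'$ Cuntz dominates a nonzero element $a\otimes b$ with $a,b\ge0$.

**Proof of (d).** We verify the hypothesis of Lemma 5(2). Put
$$B=D_1\otimes\dots\otimes D_n,\qquad H=G_1\times\dots\times G_n .$$
By approximation and (F1), we may assume for some $n$ that $F\subset B$, $S\subset C(H)$, $x\in B$ and $y\in B^H$, with $\|y\|=1$. It suffices to define $\varphi$ on $C(H)$, since we can then compose with averaging over $\prod_{k>n}G_k$.

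The tracial Rokhlin property [P2, Definition 1.2 and Lemma 1.17] provides nonzero orthogonal projections $(e^{(k)}_g)_{g\in G_k}$ in $D_k$ with invariant sum $p_k$. They are approximately central and approximately permuted by translation, to any prescribed accuracy. We may also require $1-p_k\precsim c_k$ for any prescribed nonzero $c_k\in(D_k)_+$. Put
$$e_h=\bigotimes_{k=1}^ne^{(k)}_{h_k},\qquad p=\bigotimes_{k=1}^np_k\neq0,\qquad\varphi(f)=\sum_{h\in H}f(h)e_h .$$
The $e_h$ are again approximately central and approximately permuted, to any prescribed accuracy. So (R1) can be achieved for any choice of the $c_k$. It remains to choose them so that (R2) and (R3) hold.

*Step 1. There is a nonzero $z\in B_+$ such that every projection $q\in B^H$ with $q\precsim_Bz$ satisfies $q\precsim_{B^H}y$.*

By Lemma 5(1), a preliminary family $(e_h)$ of sufficient accuracy contains a projection $e$ with
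$$\|eye\|>\tfrac12,\qquad\|ey\,\alpha_h(e)\|<\frac1{2|H|}\quad(h\ne1).$$
Put $z=(eye-\frac12)_+$. If $q\precsim_Bz$, choose $v\in B$ with $v^*v=q$ and $vv^*\in\overline{zBz}$. Then $ev=v$ and $v^*yv\ge q/2$.

Let $w=\sum_h\alpha_h(v)\in B^H$, and expand $w^*yw$. Each of the $|H|$ diagonal terms is at least $q/2$. Each of the other $|H|(|H|-1)$ terms lies in $qBq$ and has norm less than $1/(2|H|)$. Hence $w^*yw\ge q/2$, and so $q\precsim_{B^H}y$.

*Step 2. Choice of the $c_k$.* This use of the slice lemma follows [MP, Lemma 4.6 and Proposition 4.7].

By simplicity, $xdz\neq0$ for some $d\in B$. The element $(xdz)^*(xdz)$ is Cuntz below both $x$ and $z$. Halving then gives a nonzero $x'\in B_+$ with $n\langle x'\rangle\le\langle x\rangle$ and $n\langle x'\rangle\le\langle z\rangle$.

For each $k\le n$, write $B=D_k\otimes D'$. Choose nonzero positive $a\in D_k$ and $b\in D'$ with $a\otimes b\precsim x'$. By (F2), $\langle1_{D'}\rangle\le m\langle b\rangle$ for some $m$. Choose a nonzero $c_k\in(D_k)_+$ with $m\langle c_k\rangle\le\langle a\rangle$. Then
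$$\langle c_k\otimes1\rangle\le m\langle c_k\otimes b\rangle\le\langle a\otimes b\rangle\le\langle x'\rangle .$$

Since $1-p\le\sum_k(1-p_k)$ in $B$, we obtain $\langle1-p\rangle\le n\langle x'\rangle$. This gives (R2), and by Step 1 it also gives (R3). ∎

## 6. Nonexistence

**Proof of (e).** Write $A=\overline{\bigcup A_n}$, with increasing finite dimensional invariant subalgebras $A_n$. Suppose the action has the naive tracial Rokhlin property, and let $\varepsilon>0$ be small. Conditions (R1) and (R5) give a nonzero projection $p\in A^G$ and a contraction $a=\varphi(\bar\chi)\in pAp$ with
$$\|a^*a-p\|<\varepsilon,\qquad\sup_g\|\alpha_g(a)-\chi(g)a\|<\varepsilon .$$

Choose $n$, a projection $q\in A_n^G$ within $\varepsilon$ of $p$, and an element $a'\in A_n$ within $\varepsilon$ of $a$. Put
$$b=\int_G\overline{\chi(g)}\,\alpha_g(qa'q)\,dg\ \in\ qA_nq .$$
Then $\alpha_g(b)=\chi(g)b$ and $\|b-a\|<4\varepsilon$. For small $\varepsilon$ we have $q\neq0$ and $\|b^*b-q\|<1$. So $b$ is invertible in the finite dimensional algebra $qA_nq$.

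The spectrum of $b$ in this algebra is a nonempty finite subset of $\mathbb C\setminus\{0\}$. It is also invariant under multiplication by the infinite group $\chi(G)$. This is impossible. ∎
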